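\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\D}{\mathcal{D}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Fisher information bounds and the central limit theorem for small noise SDEs with Sobolev drift}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove central limit theorems in Fisher information for small noise stochastic differential equations whose drift has only one weak derivative. The coefficients are periodic, the noise is elliptic, and convergence is in mean over the starting point. Let the drift be in $L^1_tW^{1,1}_x$ with bounded divergence, and let the diffusion be in divergence form with measurable coefficients. Then the fluctuations around the DiPerna--Lions flow become Gaussian in total variation and in entropy at every time, and in Fisher information after integration in time. For regular noise and $d\geq2$, we also find all classes $L^r_tW^{1,p}_x$ in which convergence in Fisher information holds at every fixed time. The condition is $1/r+1/p<1$, or $1/r+1/p=1$ with $p\geq2$. The last endpoint is the energy class of the Navier--Stokes equations.
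\end{abstract}

\section{Introduction}
The Fisher information and the entropy of a probability density $f$ on $\R^d$ are
$$I(f)=\int|\nabla\log f|^2f\,dz=4\int|\nabla\sqrt f|^2dz,\qquad h(f)=-\int f\log f\,dz.$$
Let $\varphi$ be the centered normal density with covariance $\Sigma$. The Fisher information distance from $f$ to $\varphi$ is
\begin{equation}\label{rel}
I(f\|\varphi)=\int|\nabla\log f+\Sigma^{-1}z|^2f\,dz
=\int\big|2\nabla(\sqrt f-\sqrt\varphi)+\Sigma^{-1}z(\sqrt f-\sqrt\varphi)\big|^2dz.
\end{equation}
It tends to zero if $\sqrt f\to\sqrt\varphi$ in $H^1(\R^d)$ and the second moments converge. We call the first of these two properties \emph{convergence in Fisher information}. It implies convergence in total variation and $I(f)\to I(\varphi)$.

For sums of independent variables, limit theorems in entropy and Fisher information go back to Linnik \cite{Li} and were developed in \cite{Ba,JB,BCG}. Multiple Wiener integrals were treated in \cite{NN,HMP}. Dung and Hang \cite{DH} considered general Malliavin differentiable variables and applied their bounds to the equation
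\begin{equation}\label{sde}
X_{\e,t}=x+\int_0^tb(s,X_{\e,s})ds+\e\int_0^t\sigma(s,X_{\e,s})dB_s,\qquad t\in[0,T],\ \e\in(0,1).
\end{equation}
Let $\Phi_t(x)$ be the solution for $\e=0$. In dimension one, for coefficients with two bounded derivatives and under a non-degeneracy condition, they showed that
$$\tilde X_{\e,t}:=\frac{X_{\e,t}-\Phi_t(x)}{\e}$$
is within Fisher information distance $O(\e^2)$ of a normal law. Relative entropy bounds for smooth drifts are given in \cite{SS}.

The covariance of the normal limit involves only $\nabla b$ and $\sigma$ along the curve $\Phi_t(x)$. By the theory of DiPerna and Lions \cite{DL}, it is defined for almost every $x$ as soon as $b\in L^1_tW^{1,1}_x$ has bounded divergence. This class contains the velocity fields of viscous fluids, for which $\e^2/2$ is the molecular diffusivity. We ask whether convergence in Fisher information holds in this whole class.

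For such drifts it is known that $X_\e\to\Phi$, with logarithmic rates if $\nabla b\in L^1_tL^p_x$ and $p>1$; see \cite{BCC}, and \cite{BN} for the associated advection-diffusion equation. It is also known that $\Phi$ is differentiable in measure \cite{LL04}. We know of no result on the density of $\tilde X_{\e,t}$ in this class. The method of \cite{DH} uses second derivatives of $b$ and moments of the linearized flow, whereas here the flow can destroy all fractional Sobolev regularity \cite{ACM}. At $p=1$ even the logarithmic estimate of Crippa and De Lellis \cite{CD} fails, since it would imply Bressan's mixing conjecture, which Bou-Rabee and Cooperman have disproved \cite{BC}. The closest results on entropy concern the deterministic flow: Ruelle's inequality for $p>1$ and Pesin's formula for $W^{1+\theta,1}$ fields \cite{BCJ1,BCJ2}.

Our first aim is to prove Fisher information bounds which are uniform in $\e$ and involve only integral norms of $\nabla b$ (Theorems \ref{B1} and \ref{B2}). Our second aim is to answer the question above. Theorem \ref{T1} covers every $W^{1,1}$ drift with bounded divergence and every elliptic Lipschitz $\sigma$, as well as measurable diffusion matrices in divergence form. It gives convergence in total variation and entropy at each time, and in Fisher information in mean over time. Theorems \ref{T2} and \ref{T3} show that, for regular noise and $d\geq2$, convergence in Fisher information at each fixed time holds throughout the class $L^r_tW^{1,p}_x$ if and only if
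\begin{equation}\label{adm}
\frac1r+\frac1p<1,\qquad\text{or}\qquad\frac1r+\frac1p=1\ \text{ and }\ p\geq2.
\end{equation}
In particular it holds for every Leray solution of the Navier--Stokes equations, at singular times too. All our statements are averaged over $x$, since $\Phi$ is defined only almost everywhere. Unlike \cite{DH}, we do not obtain a rate.

The main idea is to smooth the law of $\tilde X_{\e,t}$ by a kernel with bounded score. The time derivative of the smoothed entropy contains $b$ only through a difference quotient at a single scale, so it is controlled by $\|\nabla b\|_{L^1}$ and passes to the limit. This gives a sharp upper bound on the entropy, and de Bruijn's identity turns it into convergence of the Fisher information. The use of this identity in limit theorems is due to Barron \cite{Ba}. The way we close the a priori estimate follows Nash \cite{Na}, and the commutators are those of \cite{DL,AT}.

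Section \ref{S2} collects notation and two elementary lemmas. Section \ref{S3} contains the general bounds. The limit theorems are stated and proved in Section \ref{S4}. The Appendix constructs the transition laws for rough coefficients.

\section{Preliminaries}\label{S2}
All coefficients are $\mathbb Z^d$-periodic in space, and $Q=[0,1)^d$. The norm $\|\cdot\|_p$ is taken over $Q$ for periodic functions and over $\R^d$ for densities. We often omit the time argument of the coefficients. A random vector is called \emph{$M$-spread} if its law modulo $\mathbb Z^d$ has a density bounded by $M$. This property is preserved by adding an independent vector.

For probability densities $f,g$ we shall use the standard inequalities
\begin{equation}\label{std}
I(f*g)\leq I(f),\qquad\|\nabla f\|_1\leq I(f)^{1/2},\qquad-\log\|f\|_2^2\leq h(f)\leq h(f*g).
\end{equation}
Let $\kappa$ be the density proportional to $\exp(-\sqrt{1+|z|^2})$, and let $\kappa_\delta=\delta^{-d}\kappa(\cdot/\delta)$. Since $|\nabla\kappa|\leq\kappa$, every probability measure $f$ satisfies
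\begin{equation}\label{score}
|\nabla\log(f*\kappa_\delta)|\leq1/\delta.
\end{equation}
If $f_n\to f$ weakly, then $f_n*\kappa_\delta\to f*\kappa_\delta$ in $L^1$, and these functions and their logarithmic gradients converge locally uniformly. The functionals
\begin{equation}\label{lsc}
I(f),\qquad\|f\|_2,\qquad\|f-\varphi\|_1,\qquad h(f*\kappa_\delta)
\end{equation}
are bounded below and lower semicontinuous under weak convergence. For the last one, apply Fatou's lemma to $g\log(\|\kappa_\delta\|_\infty/g)$ with $g=f*\kappa_\delta$.

\begin{lemma}\label{L1}
Let $f_n,f$ be densities depending measurably on $x\in Q$. Suppose that $\|f_n\|_2\leq C$, $\int_Q\|f_n-f\|_1dx\to0$ and $h(f)\in L^1(Q)$. Then $\int_Q(h(f)-h(f_n))^+dx\to0$.
\end{lemma}
\begin{proof}
For $K>1$, the function $u\log^+u$ is the sum of a Lipschitz function and of $u\log^+(u/K)\leq u^2/K$. Hence $f_n\log^+f_n\to f\log^+f$ in $L^1(Q\times\R^d)$. Moreover $(f\log^-f-f_n\log^-f_n)^+\to0$ in the same space, by dominated convergence.
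\end{proof}

\begin{lemma}\label{L2}
Let $Y=Y_{\e,t}$ and $Y'=Y'_{\e,t}$ be measurable processes which are $M$-spread for all $\e$ and $t$. The following holds as $\e\to0$.

(i) If $g\in L^1((0,T)\times Q)$ and $F=F_{\e,t}$ are events such that $(Y-Y')1_F\to0$ in $dt\otimes P$-measure, then $\int_0^TE[|g(Y)-g(Y')|1_F]dt\to0$.

(ii) If $b\in L^1(0,T;W^{1,1})$, then for every $R>0$,
$$\frac1\e\int_0^TE\Big[|b(Y)-b(Y')-\nabla b(Y')(Y-Y')|\,1_{\{|Y-Y'|\leq R\e\}}\Big]dt\to0.$$
\end{lemma}
\begin{proof}
Both claims are clear for smooth functions. The quantity in (i) is at most $2M\|g\|_{L^1}$, so (i) follows by density. For (ii), let $G(y)$ be $2^d$ times the mean of $|b(y+w)-b(y)|$ over $|w|\leq R\e$. Then $\|G\|_1\leq2^dR\e\|\nabla b\|_1$. If $|y-y'|\leq R\e$, averaging the triangle inequality over the ball of radius $R\e/2$ around $(y+y')/2$ gives $|b(y)-b(y')|\leq G(y)+G(y')$. So the quantity in (ii) is at most $C_dMR\|\nabla b\|_{L^1}$, and we conclude by density again.
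\end{proof}

We describe the diffusion by its Fokker--Planck equation
\begin{equation}\label{fp}
\partial_tk+\dv(bk)=\frac{\e^2}2\dv(a\nabla k+ck),\qquad k_0(x,\cdot)=\delta_x,
\end{equation}
where $a$ is a symmetric matrix, $c$ is a vector, and for some $\Lambda\geq1$,
\begin{equation}\label{ell}
\Lambda^{-1}\Id\leq a\leq\Lambda\Id,\qquad|c|\leq\Lambda.
\end{equation}
Equation (\ref{sde}) corresponds to $a=\sigma\sigma^\top$ and $c=\dv a$. When the coefficients are smooth, $k_t(x,\cdot)$ is a positive Schwartz function for $t>0$, and Malliavin's integration by parts formula gives
\begin{equation}\label{ks}
\sup_x\int\Big|\frac{\partial_y^\beta k_t(x,y)}{k_t(x,y)}\Big|^nk_t(x,y)dy\leq Ct^{-n|\beta|/2}
\end{equation}
for all $n\geq1$ and all multi-indices $\beta$; see \cite{KS}. Here $C$ depends on $n,\beta,\e$ and the coefficients. We use (\ref{ks}) only to know that certain quantities are finite and to justify differentiation and integration by parts.

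\section{General Fisher information bounds}\label{S3}
In this section $b,a,c$ are smooth and satisfy (\ref{ell}). Constants depend only on $d,T,\Lambda$ and an upper bound for $\int_0^T\|\dv b\|_\infty dt$, unless stated otherwise. They never depend on $\e\in(0,1)$.

Let $X$ be the diffusion with transition density $k$, with $X_0$ uniform on $Q$. Let $\xi$ be independent of $X$ with density $\kappa$. Let $f$ be the density of $Z=X_t/\e$ given $X_0=x$. We set
$$J(t)=\int_QI(f)dx,\qquad H(t)=\int_Qh(f)dx,\qquad H^\delta(t)=\int_Qh(f*\kappa_\delta)dx,$$
$$S=\nabla\log f(Z),\qquad S^\delta=\nabla\log(f*\kappa_\delta)(Z+\delta\xi).$$
Thus $J=E|S|^2$. These objects do not change if a function of $(t,x)$ is subtracted from $Z$.

\begin{lemma}\label{L3}
There are constants $M,C$ such that $X_t$ is $M$-spread and $\|f\|_2^2\leq Ct^{-d/2}$ for all $t\in(0,T]$ and $x\in Q$.
\end{lemma}
\begin{proof}
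These are the classical arguments of \cite{Na,Al}; we check that they are uniform in $\e$. By (\ref{fp}),
$$\frac d{dt}\|f\|_2^2\leq(\|\dv b\|_\infty+C)\|f\|_2^2-\frac1{2\Lambda}\|\nabla f\|_2^2.$$
The second claim follows from Nash's inequality $\|f\|_2^{2+4/d}\leq C\|\nabla f\|_2^2$.

The density $\varrho$ of $X_t$ modulo $\mathbb Z^d$ is the periodic solution of (\ref{fp}) with initial value $1$. Put $v=\varrho\exp(-\int_0^t\|\dv b\|_\infty ds)$ and $w=v^{n/2}$, $n\geq2$. Then
$$\frac d{dt}\|w\|_2^2\leq\e^2\Big(-\frac1{2\Lambda}\|\nabla w\|_2^2+Cn^2\|w\|_2^2\Big)\leq\e^2\big(-\|w\|_2^2+Cn^{d+2}\|w\|_1^2\big),$$
where we used $\|w\|_2^2\leq\eta\|\nabla w\|_2^2+C\eta^{-d/2}\|w\|_1^2$ with $\eta$ of order $n^{-2}$. So $N_n=\sup_t\int_Qv^n$ satisfies $N_1=1$ and $N_n\leq Cn^{d+2}N_{n/2}^2$. Iterating along powers of two bounds $N_n^{1/n}$, and hence $\|v\|_\infty$.
\end{proof}

\begin{lemma}\label{L4}
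Write $X=X_t$ and $Y=X_t+\e\delta\xi$. We have $H^\delta(0+)=h(\kappa)+d\log\delta$ and, for $t>0$,
\begin{align}
\frac{dH}{dt}&=E[\dv b(X)]+\frac12E\big[S\cdot(a(X)S+\e c(X))\big],\label{dB}\\
\frac{dH^\delta}{dt}&=E\Big[S^\delta\cdot\frac{b(Y)-b(X)}\e\Big]+E[\dv b(Y)]+\frac12E\big[S^\delta\cdot(a(X)S+\e c(X))\big].\label{dH}
\end{align}
\end{lemma}
\begin{proof}
Write (\ref{fp}) as $\partial_tk=-\dv(kV)$ with $V=b-\frac{\e^2}2(a\nabla\log k+c)$. Given $X_0=x$, the vector $Y$ has density $g=k*\kappa_{\e\delta}$, and $\nabla\log g(Y)=S^\delta/\e$. Therefore
$$\frac{dH^\delta}{dt}=-\int_Q\int\nabla\log g\cdot\big((kV)*\kappa_{\e\delta}\big)dy\,dx=-\frac1\e E[S^\delta\cdot V(X)].$$
Integration by parts gives $\e^{-1}E[S^\delta\cdot b(Y)]+E[\dv b(Y)]=0$. Adding this identity yields (\ref{dH}). The same computation without convolution yields (\ref{dB}). Finally, since $\log\kappa_\delta$ is $1/\delta$-Lipschitz, Gibbs' inequality gives $0\leq H^\delta(t)-h(\kappa_\delta)\leq E|X_t-X_0|/(\e\delta)$, which identifies $H^\delta(0+)$.
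\end{proof}

\begin{theorem}\label{B1}
Let $B=1+\int_0^T\|\nabla b\|_1dt$. For all $t\in(0,T]$,
$$\int_{t/2}^tJ(s)ds\leq CB,\qquad\int_0^t\sqrt{J(s)}\,ds\leq C\sqrt{Bt}.$$
\end{theorem}
\begin{proof}
The number $N=\sup_{t\leq T}t^{-1/2}\int_0^t\sqrt J\,ds$ is finite by (\ref{ks}). Since $X$ is $M$-spread and independent of $\xi$, we have $E|b(Y)-b(X)|\leq C\e\delta\|\nabla b\|_1$. Fix $t$, take $\delta=\sqrt t$ and integrate (\ref{dH}) over $(0,t)$. By (\ref{score}),
$$H(t)\leq H^\delta(t)\leq\frac d2\log t+C(B+N).$$
Lemma \ref{L3} and (\ref{std}) give $H(t/2)\geq\frac d2\log t-C$, and (\ref{dB}) gives $H'\geq J/(4\Lambda)-\|\dv b\|_\infty-C$. Hence $\int_{t/2}^tJ\,ds\leq C(B+N)$ for all $t$. Apply the Cauchy--Schwarz inequality on the intervals $(2^{-j-1}t,2^{-j}t)$ and sum over $j\geq0$. We get $N\leq C\sqrt{B+N}$, so $N\leq C\sqrt B$. Both bounds follow.
\end{proof}

The next result shows that $J$ cannot increase quickly when $\nabla b$ is more integrable. We write $p'=p/(p-1)$.

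\begin{theorem}\label{B2}
Suppose in addition that $|\nabla a|+|\nabla c|\leq\Lambda$, and let $0<s<t\leq T$.

(i) If $2\leq p\leq\infty$, then
$$1+J(t)\leq(1+J(s))\exp\Big(C\int_s^t\big(1+\|\nabla b\|_p^{p'}+\|\dv b\|_2^2\big)d\tau\Big).$$

(ii) If $1<q<p<2$, then
$$J(t)\leq J(s)+C\int_s^t\Big(\frac{\|\nabla b\|_p^q}{(t-\tau)^{2-q}}+\e^2(1+J(\tau))\Big)d\tau.$$
The constants may also depend on $p$ and $q$.
\end{theorem}
\begin{proof}
We use a Gaussian smoothing which vanishes at time $t$. Take $\nu=0$ in case (i) and $\nu=1/(2\Lambda)$ in case (ii). For $\tau\in[s,t)$ let $\ell^2=\nu\e^2(t-\tau)$ and $Y=X_\tau+\ell N$, where $N$ is an independent standard normal vector. Let $\gamma$ be the law of $\ell N$. Given $X_0=x$, the density of $Y$ is $g=\gamma*k$. Put $u=\log g$ and
$$\tilde J=\e^2E|\nabla u(Y)|^2,\qquad K=\e^4E|\nabla^2u(Y)|^2,\qquad G=\e^2(|\nabla^2u|+|\nabla u|^2)(Y).$$
We have $\tilde J(\tau)\leq J(\tau)$ and $J(t)\leq\liminf_{\tau\uparrow t}\tilde J(\tau)$. An integration by parts going back to \cite{Mc} gives
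$$\int|\nabla u|^4g=-\int\big(|\nabla u|^2\Delta u+2\nabla u\cdot\nabla^2u\nabla u\big)g\leq C\int|\nabla u|^2|\nabla^2u|g,$$
so that
\begin{equation}\label{GK}
EG^2\leq CK.
\end{equation}

\emph{Step 1: the derivative of $\tilde J$.} With $\bar a=a-\nu\Id\geq\Id/(2\Lambda)$, we have
\begin{equation}\label{eqg}
\partial_\tau g=\frac{\e^2}2\dv(\bar a\nabla g)-b\cdot\nabla g+R_1+\frac{\e^2}2R_2.
\end{equation}
If $\nu=0$, then $R_1=-k\dv b$ and $R_2=\dv(ck)$. If $\nu>0$, then
\begin{align*}
R_1(y)&=\int\nabla\gamma(y-y')\cdot(b(y)-b(y'))k(y')dy',\\
R_2(y)&=\int\nabla\gamma(y-y')\cdot(a(y')-a(y))\nabla k(y')dy'-\dv a\cdot\nabla g+\gamma*\dv(ck).
\end{align*}
The first variation of the Fisher information gives $\tilde J'=-\int_Q\int\psi\,\partial_\tau g\,dy\,dx$, where $\psi=\e^2(2\Delta u+|\nabla u|^2)$. Note that $|\psi(Y)|\leq CG$. After integration by parts, the first term of (\ref{eqg}) contributes
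$$-\e^4\sum_jE\big[(\nabla\partial_ju\cdot\bar a\nabla\partial_ju+\nabla\partial_ju\cdot(\partial_ja)\nabla u)(Y)\big]\leq-\frac K{2\Lambda}+C\e\sqrt{KJ}.$$
The second term contributes $\e^2E[(|\nabla u|^2\dv b-2\nabla u\cdot\nabla b\nabla u)(Y)]$. Since $a$ and $c$ are Lipschitz, the last term contributes at most
$$C\e^2E\big[G(1+|N|^2)(1+|S|/\e)\big]\leq C\e\sqrt{K(1+J)}.$$
As $Y$ is $M$-spread, the inequalities of H\"older and Young give
\begin{equation}\label{dJ}
\tilde J'\leq-\frac K{4\Lambda}+C\e^2(1+J)+C\|\nabla b\|_p\big\|\e^2|\nabla u(Y)|^2\big\|_{L^{p'}(P)}+\Big|\int_Q\int\psi R_1\,dy\,dx\Big|.
\end{equation}

\emph{Step 2: case (i).} Here $\tilde J=J$, and the last term of (\ref{dJ}) is at most $C\|\dv b\|_2\sqrt K$. By (\ref{GK}) and interpolation between $L^1$ and $L^2$, the $L^{p'}(P)$ norm in (\ref{dJ}) is at most $CJ^{1-2/p}K^{1/p}$. Since $(1-2/p)p'\leq1$, Young's inequality yields
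$$J'\leq C\big(1+\|\nabla b\|_p^{p'}+\|\dv b\|_2^2\big)(1+J).$$
This proves (i).

\emph{Step 3: case (ii).} The last term of (\ref{dJ}) is at most
$$CE\Big[G\,|N|\,\frac{|b(X_\tau+\ell N)-b(X_\tau)|}\ell\Big]\leq C\|\nabla b\|_p\|G\|_{L^{p'}(P)},$$
because $X_\tau$ is $M$-spread and independent of $N$. The preceding term of (\ref{dJ}) obeys the same bound. Differentiating the Gaussian kernel gives
$$\nabla u(Y)=-\ell^{-1}E[N\,|\,X_0,Y],\qquad\nabla^2u(Y)=\ell^{-2}\big(\mathrm{Cov}(N\,|\,X_0,Y)-\Id\big).$$
Hence $\|G\|_{L^n(P)}\leq C_n/(t-\tau)$ for every finite $n$. Since $2<p'<q'$, there is a finite $n>2$ with $1/p'=1/q'+(1-2/q')/n$. Interpolation between $L^2$ and $L^n$ gives
$$\|G\|_{L^{p'}(P)}\leq CK^{1/q'}(t-\tau)^{2/q'-1}.$$
We insert this in (\ref{dJ}) and use Young's inequality. As $q(2/q'-1)=q-2$, we obtain
$$\tilde J'\leq C\|\nabla b\|_p^q(t-\tau)^{q-2}+C\e^2(1+J).$$
Integration over $(s,t)$ proves (ii).
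\end{proof}

\section{Fisher information convergence for SDEs with Sobolev drift}\label{S4}
We now allow Borel coefficients, under the following assumptions.
\begin{itemize}
\item[$(A_1)$] $b\in L^1(0,T;W^{1,1})$ and $\dv b\in L^1(0,T;L^\infty)$.
\item[$(A_2)$] $a$ and $c$ satisfy (\ref{ell}).
\item[$(A_3)$] $a$ and $c$ are Lipschitz in space, uniformly in time, and $\dv b\in L^2((0,T)\times Q)$.
\end{itemize}
For equation (\ref{sde}) with $\sigma\sigma^\top$ uniformly elliptic, $(A_2)$ holds if $\sigma\in L^\infty_tW^{1,\infty}_x$. The condition on $a,c$ in $(A_3)$ holds if $\sigma\in L^\infty_tW^{2,\infty}_x$.

Under $(A_1)$ there is a unique regular Lagrangian flow $\Phi$ \cite{DL}. This means that $\Phi_t(x)=x+\int_0^tb(s,\Phi_s(x))ds$ for a.e.\ $x$, and that $\Phi_t(X_0)$ is $M$-spread for some $M$ and all $t$, where $X_0$ is uniform on $Q$. Put
$$A=\nabla b(t,\Phi_t(x)),\qquad\alpha=a(t,\Phi_t(x)).$$
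Then $A\in L^1((0,T)\times Q)$. For a.e.\ $x$ we can therefore solve
$$\dot\Sigma_t=A\Sigma_t+\Sigma_tA^\top+\alpha,\qquad\Sigma_0=0.$$
Let $\varphi=\varphi_{t,x}$ be the centered normal density with covariance $\Sigma_t(x)$.

Extend $(b,a,c)$ by $(0,\Id,0)$ outside $[0,T]$, and let $(b_n,a_n,c_n)$ be its mollification in time and space at scale $1/n$. By Lemma A in the Appendix, the corresponding solutions of (\ref{fp}) converge as $n\to\infty$. We take the limit as the law of $X_{\e,t}$ started at $x$. It agrees with the usual notions of solution. For bounded $b$ and Lipschitz $\sigma$ it is the law of the solution of (\ref{sde}), by stability of the martingale problem \cite[Chapter 11]{SV}. For $\sigma=\Id$ and any $b$ as in $(A_1)$, it is the law of $\e B_t$ plus the regular Lagrangian flow of $b(t,\cdot+\e B_t)$, by the stability theorem of \cite{DL}.

By Lemma \ref{L3} and (\ref{lsc}), $\tilde X_{\e,t}$ has a density $f_\e=f_{\e,t,x}$ for a.e.\ $x$, and $\|f_\e\|_2^2\leq Ct^{-d/2}$. We measure convergence in Fisher information by
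$$\D_\e(t):=\int_Q\big\|\sqrt{f_{\e,t,x}}-\sqrt{\varphi_{t,x}}\big\|_{H^1(\R^d)}^2dx.$$
Our main results are the next three theorems.

\begin{theorem}\label{T1}
Suppose $(A_1)$--$(A_2)$. Then, as $\e\to0$, the following holds.

(i) For every $t\in(0,T]$,
$$\int_Q\|f_{\e,t,x}-\varphi_{t,x}\|_1dx\to0,\qquad\int_Q\Big|h(f_{\e,t,x})-\frac12\log\det(2\pi e\Sigma_t(x))\Big|dx\to0.$$

(ii) For every $s\in(0,T)$, we have $\int_s^T\D_\e(t)dt\to0$.
\end{theorem}

\begin{theorem}\label{T2}
Suppose $(A_1)$--$(A_3)$ and $\nabla b\in L^r(0,T;L^p)$, where $r,p\in[1,\infty]$ satisfy (\ref{adm}). Then $\D_\e(t)\to0$ for every $t\in(0,T]$.
\end{theorem}

One vector field shows that no other pair of exponents is possible.

\begin{theorem}\label{T3}
Let $d\geq2$, $a=\Id$ and $c=0$. There is a bounded divergence-free field $b$ which belongs to $L^r(0,T;W^{1,p})$ for all $r,p\in[1,\infty]$ not satisfying (\ref{adm}), and for which
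$$\D_\e(T)=\infty\ \text{ for every }\e\in(0,1),\qquad\lim_{\e\to0}\int_QI(f_{\e,T,x})dx=\infty.$$
\end{theorem}

\begin{cor}
Let $\sigma=\Id$. Let $b$ be a periodic Leray solution of the three-dimensional Navier--Stokes equations, or a finite energy periodic solution of the two-dimensional Euler equations with vorticity in $L^\infty_tL^p_x$, $1<p<\infty$. Then $\D_\e(t)\to0$ for every $t\in(0,T]$.
\end{cor}
\begin{proof}
Theorem \ref{T2} applies with $r=p=2$ in the first case. In the second it applies with $r=\infty$, by the Calder\'on--Zygmund inequality.
\end{proof}

\begin{cor}\label{C2}
In (\ref{sde}), let $b\in L^\infty_tW^{1,\infty}_x$ and $\sigma\in L^\infty_tW^{2,\infty}_x$, with $\sigma\sigma^\top$ uniformly elliptic. Then $\int_QI(f_{\e,t,x}\|\varphi_{t,x})dx\to0$ for every $t\in(0,T]$.
\end{cor}
\begin{proof}
By Gronwall's lemma, $|\Sigma_t^{-1}|$ and the fourth moments of $f_\e$ and $\varphi$ are bounded uniformly in $x$ and $\e$. Hence $\int|\Sigma_t^{-1}z|^2(\sqrt{f_\e}-\sqrt\varphi)^2dz\leq C\|f_\e-\varphi\|_1^{1/2}$. Now use (\ref{rel}) and Theorem \ref{T2}.
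\end{proof}

\begin{rem}
Corollary \ref{C2} does not extend to all the drifts of Theorem \ref{T2}, because the moments of $\tilde X_{\e,t}$ may diverge. This is why we work with $\D_\e$. Take $d=2$, $\sigma=\Id$ and $b=(v(y_2),0)$, where $v(y)=\sum_{j\geq1}\e_j^{1/3}\chi(y/\e_j)$ on $[0,1)$, $\e_j=4^{-j}$, and $\chi\geq0$ is a nonzero smooth function supported in $(1,2)$. Then $b\in L^\infty_tW^{1,p}_x$ for $p<3/2$. For $\e=\e_j$ and $x_2\in(2\e,3\e)$, we have $\Sigma_t=t\,\Id$, while the mean of $\tilde X_{\e,t}$ has length at least $c_t\e^{-2/3}$. The score has mean zero, so Jensen's inequality gives $\int_QI(f_\e\|\varphi)dx\geq c_t'\e^{-1/3}$.
\end{rem}

\subsection{Convergence in law and of the smoothed entropy}\label{sub1}
Let $W$ solve $\dot W_t=AW_t$, $W_0=\Id$. Then $\Sigma_t=W_t\Gamma_tW_t^\top$, where $\Gamma_t=\int_0^tW_s^{-1}\alpha W_s^{-\top}ds$. Consequently, for $0<\tau\leq t$,
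\begin{equation}\label{sig}
\frac\tau\Lambda\exp\Big(-2\int_{t-\tau}^t|A|ds\Big)\Id\leq\Sigma_t\leq\Lambda t\exp\Big(2\int_0^t|A|ds\Big)\Id.
\end{equation}
Let $J_0,H_0,H_0^\delta$ be the integrals over $Q$ of $I(\varphi)=\tr\Sigma_t^{-1}$, $h(\varphi)$ and $h(\varphi*\kappa_\delta)$. By (\ref{sig}), $h(\varphi)\in L^1(Q)$. We have $h(\varphi)\leq h(\varphi*\kappa_\delta)\leq\frac12\log\det(2\pi e(\Sigma_t+C\delta^2\Id))$, so dominated convergence gives
\begin{equation}\label{Hd}
H_0^\delta(t)\to H_0(t)\quad\text{as }\delta\to0.
\end{equation}

Choose $n_0(\e)\geq1/\e$ such that $\|b_n-b\|_{L^1((0,T)\times Q)}\leq\e^2$ for all $n\geq n_0(\e)$. \emph{In Propositions \ref{P1}--\ref{P3} we fix an arbitrary choice $n(\e)\geq n_0(\e)$ and work with the smooth coefficients $(b_\e,a_\e,c_\e)$ of index $n(\e)$.} There $X$ is the corresponding diffusion and $f_\e$ is the density of $Z=(X_t-\Phi_t(X_0))/\e$ given $X_0=x$. The flow $\Phi$ is still that of $b$. The quantities $J_\e,H_\e,H_\e^\delta$ are those of Section \ref{S3}. The constants in Lemma \ref{L3} and Theorem \ref{B1} are uniform in $\e$. In particular,
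\begin{equation}\label{ui}
\sup_\e\int_s^TJ_\e\,dt<\infty\ \text{ for }s>0,\qquad(\sqrt{J_\e})_\e\text{ is uniformly integrable on }(0,T).
\end{equation}

\begin{proposition}\label{P1}
For every $t\in(0,T]$, $f_\e\to\varphi$ weakly, in measure with respect to $x\in Q$.
\end{proposition}
\begin{proof}
For a.e.\ $x$, the density $f_\e$ solves
$$\partial_sf_\e+\dv(v_\e f_\e)=\frac12\dv(a_\e\nabla f_\e+\e c_\e f_\e),\qquad v_\e=\frac{b_\e(\Phi_s+\e z)-b(\Phi_s)}\e,$$
where $a_\e,c_\e$ are evaluated at $\Phi_s+\e z$. Fix $\theta\in\R^d$ and $K,R\geq1$, and let $Q_K=\{x\in Q:\int_0^T|A|ds\leq K\}$. Take a smooth $\chi$ supported in the unit ball with $0\leq\chi\leq1=\chi(0)$, and set
$$\psi(s,z)=\chi(W_s^{-1}z/R)\exp\Big(i\theta\cdot W_s^{-1}z+\frac12\theta\cdot\Gamma_s\theta\Big).$$
For $x\in Q_K$, this function is supported in $|z|\leq Re^K$ and satisfies
$$|\nabla\psi|\leq C,\qquad\Big|\partial_s\psi+Az\cdot\nabla\psi+\frac12\tr(\alpha\nabla^2\psi)\Big|\leq\frac CR,$$
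with $C$ independent of $R$. Let $F=\{|Z|\leq Re^K\}$. Testing the equation against $\psi$ gives
\begin{align*}
\int_{Q_K}\Big|\int\psi(t,z)f_\e\,dz-1\Big|dx\leq\frac CR+C\e&+C\int_0^tE\big[|v_\e(Z)-AZ|1_F\big]ds\\
&+C\int_0^t\big(E[|a_\e(X_s)-\alpha|^21_F]\big)^{1/2}\sqrt{J_\e}\,ds.
\end{align*}
In the first integral on the right, replacing $b_\e$ by $b$ costs at most $M\e$. So this integral tends to zero by Lemma \ref{L2}(ii). In the second, the first factor is bounded, and it tends to zero in measure by Lemma \ref{L2}(i) and the convergence $a_\e\to a$ in $L^1$. So this integral tends to zero by (\ref{ui}).

The upper limit of the left side is thus at most $C/R$. The case $\theta=0$ shows that removing the cutoff $\chi$ costs at most another $C/R$ in the limit. Let $R\to\infty$ and then $K\to\infty$. For each $\theta$, the conditional characteristic function of $W_t^{-1}Z$ converges in $L^1(Q)$ to $e^{-\theta\cdot\Gamma_t\theta/2}$. Every sequence $\e\to0$ therefore has a subsequence along which this convergence holds for a.e.\ $(x,\theta)$. Along it, $f_\e\to\varphi$ weakly for a.e.\ $x$.
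\end{proof}

In particular, $X_t-\Phi_t(X_0)\to0$ in probability. For each $w\in\R^d$, Lemma \ref{L2}(i) now gives
\begin{equation}\label{coef}
\nabla b_\e(X_t+\e w)\to A,\qquad a_\e(X_t)\to\alpha\qquad\text{in }L^1(dt\otimes P),
\end{equation}
and these norms are bounded uniformly in $w$ and $\e$.

\begin{proposition}\label{P2}
For all $t\in(0,T]$ and $\delta>0$, $H_\e^\delta(t)\to H_0^\delta(t)$. Consequently, $\limsup_{\e\to0}H_\e(t)\leq H_0(t)$.
\end{proposition}
\begin{proof}
We pass to the limit in (\ref{dH}). By (\ref{coef}) and dominated convergence in $\xi$,
$$\frac{b_\e(Y)-b_\e(X)}\e=\delta\int_0^1\nabla b_\e(X+\lambda\e\delta\xi)\xi\,d\lambda\to\delta A\xi,\qquad\dv b_\e(Y)\to\tr A$$
in $L^1(dt\otimes P)$. Recall that $|S^\delta|\leq1/\delta$. By (\ref{coef}) and (\ref{ui}), we may replace $a_\e(X)$ by $\alpha$ in the last term of (\ref{dH}), and we may drop $\e c_\e$. Also $E[S\,|\,X_0,Y]=S^\delta$. Hence
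\begin{equation}\label{lim}
H_\e^\delta(t)=h(\kappa_\delta)+\int_0^tE\Big[\delta S^\delta\cdot A\xi+\tr A+\frac12S^\delta\cdot\alpha S^\delta\Big]ds+o(1).
\end{equation}
Given $X_0=x$, the conditional expectation of the bracket is bounded by $C_\delta(1+|A|)$. It is a weakly continuous function of $f_\e$, because the smoothed scores are uniformly bounded and converge locally uniformly. By Proposition \ref{P1}, the right side of (\ref{lim}) converges to the same expression with $\varphi$ in place of $f_\e$.

The density $\varphi$ solves $\partial_t\varphi+\dv(Az\varphi)=\frac12\dv(\alpha\nabla\varphi)$. The computation of Lemma \ref{L4}, applied to this equation for fixed $x$, shows that the limit equals $H_0^\delta(t)$. The last claim follows from $H_\e\leq H_\e^\delta$ and (\ref{Hd}).
\end{proof}

\subsection{Proof of Theorem \ref{T1}}
\begin{proposition}\label{P3}
In the setting of Subsection \ref{sub1}, $\int_Q\|f_\e-\varphi\|_1dx\to0$ for every $t\in(0,T]$. Moreover, $\nabla\sqrt{f_\e}\to\nabla\sqrt\varphi$ in $L^2((s,T)\times Q\times\R^d)$ for every $s\in(0,T)$.
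\end{proposition}
\begin{proof}
It suffices to prove the claims along a subsequence of any given sequence $\e\to0$.

\emph{Step 1: almost every time.} By (\ref{std}), $\int_Q\|f_\e-f_\e*\kappa_\delta\|_1dx\leq C\delta\sqrt{J_\e}$. By Proposition \ref{P1}, $\int_Q\|(f_\e-\varphi)*\kappa_\delta\|_1dx\to0$ for each $t$. Using (\ref{ui}) and letting $\delta\to0$, we obtain $f_\e\to\varphi$ in $L^1((0,T)\times Q\times\R^d)$. Along a subsequence, $\int_Q\|f_\e-\varphi\|_1dx\to0$ at almost every time $s$. At such a time, Lemmas \ref{L1} and \ref{L3} and Proposition \ref{P2} give $H_\e(s)\to H_0(s)$. We fix such an $s>0$, which can be arbitrarily small.

\emph{Step 2: Fisher information.} Let $t\in(s,T]$. In the space $L^2((s,t)\times Q\times\R^d)$, with norm $\|\cdot\|$, consider
$$U_\e=a_\e(\Phi+\e z)^{1/2}\nabla\sqrt{f_\e},\qquad U=\alpha^{1/2}\nabla\sqrt\varphi.$$
By Step 1, $\sqrt{f_\e}\to\sqrt\varphi$ in $L^2$. The gradients are bounded in $L^2$ by (\ref{ui}), so they converge weakly. The matrices $a_\e(\Phi+\e z)$ satisfy (\ref{ell}), and by Lemma \ref{L2}(i) they converge to $\alpha$ locally in measure. Hence $U_\e\to U$ weakly.

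We have $\frac d{dt}\log\det\Sigma_t=2\tr A+\tr(\alpha\Sigma_t^{-1})$. This identity and (\ref{dB}), together with (\ref{coef}) and (\ref{ui}), give
\begin{align*}
H_0(t)-H_0(s)&=\int_s^t\int_Q\tr A\,dx\,d\tau+2\|U\|^2,\\
H_\e(t)-H_\e(s)&=\int_s^t\int_Q\tr A\,dx\,d\tau+2\|U_\e\|^2+o(1).
\end{align*}
Subtracting, we find
$$H_\e(t)-H_0(t)=2\big(\|U_\e\|^2-\|U\|^2\big)+o(1).$$
The upper limit of the left side is nonpositive by Proposition \ref{P2}. The lower limit of the right side is nonnegative by weak convergence. So $H_\e(t)\to H_0(t)$ and $U_\e\to U$ strongly. Multiplying by $a_\e^{-1/2}$ and taking $t=T$ proves the second claim.

\emph{Step 3: every time.} Fix $t\in(s,T]$ and let $g=f_\e*\kappa_\delta$. The difference $h(g)-h(f_\e)$ is the average, with respect to $\kappa_\delta(w)dw$, of the relative entropy of $f_\e(\cdot-w)$ with respect to $g$. Since $\kappa$ is even, Pinsker's inequality gives
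$$\|f_\e-g*\kappa_\delta\|_1\leq\int\|f_\e(\cdot-w)-g\|_1\kappa_\delta(w)dw\leq\sqrt{2(h(g)-h(f_\e))}.$$
By Step 2 and Propositions \ref{P1} and \ref{P2},
$$\limsup_{\e\to0}\int_Q\|f_\e-\varphi\|_1dx\leq\sqrt{2(H_0^\delta(t)-H_0(t))}+\int_Q\|\varphi*\kappa_\delta*\kappa_\delta-\varphi\|_1dx.$$
The right side tends to zero with $\delta$, by (\ref{Hd}).
\end{proof}

\noindent\emph{Proof of Theorem \ref{T1}.} We return to the densities $f_\e$ of the rough equation. For fixed $\e$ they are weak limits of the densities of index $n$, and the functionals (\ref{lsc}) are lower semicontinuous. Propositions \ref{P2} and \ref{P3} hold for every choice $n(\e)\geq n_0(\e)$, so their conclusions are uniform over $n\geq n_0(\e)$. Fatou's lemma therefore gives, for the rough equation,
$$\int_Q\|f_\e-\varphi\|_1dx\to0,\qquad\limsup_{\e\to0}\int_Qh(f_\e*\kappa_\delta)dx\leq H_0^\delta(t)$$
for every $t\in(0,T]$, and
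$$\limsup_{\e\to0}\int_s^T\int_QI(f_\e)dx\,dt\leq\int_s^TJ_0\,dt<\infty.$$
By (\ref{std}) and (\ref{Hd}), $\limsup\int_Qh(f_\e)dx\leq H_0(t)$. Together with Lemma \ref{L1}, this proves (i). Next, $\sqrt{f_\e}\to\sqrt\varphi$ in $L^2((s,T)\times Q\times\R^d)$. By the last display the gradients converge weakly and their norms converge. So they converge strongly, which is (ii).\hfill$\square$

\subsection{Proof of Theorem \ref{T2}}
\begin{proposition}\label{P4}
Under the assumptions of Theorem \ref{T2}, $J_0$ is finite and continuous on $(0,T]$.
\end{proposition}
\begin{proof}
The matrix $\Sigma_t(x)$ is continuous in $t$. It suffices to show that the functions $\tr\Sigma_t^{-1}$, $t\in[s,T]$, are uniformly integrable on $Q$ for each $s>0$. By (\ref{sig}),
\begin{equation}\label{tr}
\tr\Sigma_t^{-1}\leq\frac{d\Lambda e^2}\tau\qquad\text{if }0<\tau\leq t\text{ and }\int_{t-\tau}^t|A|\leq1.
\end{equation}
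If $p=\infty$, the functions are uniformly bounded by (\ref{sig}).

If $2\leq p<\infty$, then $r\geq p'$. Let $N(x)=\|A(\cdot,x)\|_{L^{p'}(0,T)}$. The choice $\tau=\min(s,N^{-p})$ in (\ref{tr}) gives $\tr\Sigma_t^{-1}\leq C(s^{-1}+N^p)$. Since $p\geq p'$, Minkowski's inequality gives $\|N\|_{L^p(Q)}\leq C\|\nabla b\|_{L^{p'}_tL^p_x}$. So the family is dominated.

If $p<2$, then $p(1-1/r)>1$. For $\tau\leq s$, by (\ref{tr}) and the inequalities of Chebyshev, Minkowski and H\"older,
$$\big|\{x\in Q:\tr\Sigma_t^{-1}>d\Lambda e^2/\tau\}\big|\leq C\Big(\int_{t-\tau}^t\|\nabla b\|_p\Big)^p\leq C\tau^{p(1-1/r)}.$$
This tail bound implies uniform integrability.
\end{proof}

\noindent\emph{Proof of Theorem \ref{T2}.} Fix $t$ and consider first the smooth coefficients of Subsection \ref{sub1}. After enlarging $\Lambda$, they satisfy the hypothesis of Theorem \ref{B2}. We claim that there is a nondecreasing function $\omega$, independent of $\e$ and with $\omega(0+)=0$, such that
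\begin{equation}\label{one}
J_\e(t)\leq(1+\omega(t-s))J_\e(s)+\omega(t-s)+C\e^2,\qquad t/2\leq s<t.
\end{equation}
If $p\geq2$, the functions $\|\nabla b_\e\|_p^{p'}+\|\dv b_\e\|_2^2$ are bounded by mollifications of one integrable function of time. They are thus uniformly integrable, and Theorem \ref{B2}(i) gives (\ref{one}).

If $p<2$, choose $q\in(1,p)$ with $1/r+1/q<1$. Then $r>q$ and $2-q<1-q/r$, so H\"older's inequality gives
$$\int_s^t\frac{\|\nabla b_\e\|_p^q}{(t-\tau)^{2-q}}d\tau\leq C(t-s)^{q-1-q/r},$$
with a positive exponent. Theorem \ref{B2}(ii) and (\ref{ui}) give (\ref{one}).

We average (\ref{one}) over $s\in(t-\eta,t)$ and use Proposition \ref{P3}:
$$\limsup_{\e\to0}J_\e(t)\leq\frac{1+\omega(\eta)}\eta\int_{t-\eta}^tJ_0(s)ds+\omega(\eta).$$
By Proposition \ref{P4}, the right side tends to $J_0(t)<\infty$ as $\eta\to0$. As in the proof of Theorem \ref{T1}, the bound $\limsup\int_QI(f_\e)dx\leq J_0(t)$ passes to the rough equation. At time $t$ we also have $\sqrt{f_\e}\to\sqrt\varphi$ in $L^2(Q\times\R^d)$, by Theorem \ref{T1}(i). Hence the gradients converge weakly and their norms converge. This gives $\D_\e(t)\to0$.\hfill$\square$

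\subsection{Proof of Theorem \ref{T3}}
We compress the same direction repeatedly, on nested sets and during shorter and shorter intervals. Let
$$L=4^{d+1},\qquad\theta=L^{-3/2},\qquad\tau_j=T\theta^j,\qquad m_j=\frac{\theta^j}{j+2}\qquad(j\geq0).$$
Let $I_j=[T-\tau_j,T-\tau_{j+1})$ and $\lambda_j=(\log L)/|I_j|$.

\emph{Step 1: the field.} Let $\Psi$ be smooth, supported in $(-\frac12,\frac12)^d$, and equal to $y_1y_2$ near $[-\frac14,\frac14]^d$. The field $V=(\partial_2\Psi,-\partial_1\Psi,0,\dots,0)$ is divergence-free, and $\nabla V=D:=\mathrm{diag}(1,-1,0,\dots,0)$ on $[-\frac14,\frac14]^d$. The box
$$P=\big\{y\in[-\tfrac14,\tfrac14]^d:|y_2|\leq1/(4L)\big\}$$
has volume $2^{-d}/L$. A trajectory of $V$ which ends in $P$ has stayed in $[-\frac14,\frac14]^d$ during the preceding time $\log L$.

We choose inductively sets $U_j\subset Q$ of volume $m_j$. Each is a finite union of disjoint closed cubes $y_{j,i}+\rho_j[-\frac12,\frac12]^d$ with $\rho_j\leq1/\lambda_j$. We require that
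$$U_{j+1}\subset U_j':=\bigcup_i(y_{j,i}+\rho_jP).$$
This is possible because $m_{j+1}\leq\theta m_j=\frac12|U_j'|$. For $t\in I_j$, set
$$b(t,y)=\lambda_j\rho_j\sum_iV\big((y-y_{j,i})/\rho_j\big)$$
on $Q$, and extend periodically. This field is bounded and divergence-free, and for $p<\infty$,
$$\|\nabla b\|_{L^r(I_j;L^p)}\leq C\theta^{j(1/r+1/p-1)}(j+2)^{-1/p}.$$
If (\ref{adm}) fails, then either $1/r+1/p>1$, or $1/r+1/p=1$ and $r>p$. In both cases $p<\infty$ and this sequence is in $\ell^r$. So $b\in L^r(0,T;W^{1,p})$.

\emph{Step 2: $J_0(T)=\infty$.} Consider a trajectory which lies in $U_j'\setminus U_{j+1}$ at time $T-\tau_{j+1}$. Following it backwards, we see that $A=\lambda_iD$ on $I_i$ for every $i\leq j$. After $I_j$ it is at rest and $A=0$. Thus $\Sigma_t$ is diagonal. During $I_i$, $i\leq j$, its entry $\Sigma^{22}$ is multiplied by $L^{-2}$ and then increased by at most $\tau_i$. Since $L^{-2}/\theta\leq\frac12$,
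$$\Sigma_T^{22}\leq\sum_{i\leq j}L^{-2(j-i)}\tau_i+\tau_{j+1}\leq3\tau_j.$$
The flow preserves volume, so the starting points of these trajectories form a set of measure at least $\frac12|U_j'|=\theta m_j$. These sets are disjoint for different $j$. Therefore
$$J_0(T)\geq\sum_j\frac{\theta m_j}{3\tau_j}=\frac\theta{3T}\sum_j\frac1{j+2}=\infty.$$
By Theorem \ref{T1}(i) and lower semicontinuity, $\int_QI(f_{\e,T,x})dx\to\infty$.

\emph{Step 3: fixed $\e$.} For the mollified fields, we use the notation of the proof of Theorem \ref{B2} with $\nu=0$, and we leave the transport term as it stands. By (\ref{GK}),
$$J'=-K+E[(\psi\,b_n\cdot\nabla u)(X)]\leq-K+C\e^{-1}\|b\|_{L^\infty}\sqrt{KJ}\leq C\e^{-2}J.$$
Since $\int_{T/2}^TJ\,dt\leq C$ by Theorem \ref{B1}, $J(T)$ is bounded uniformly in $n$. So at time $T$ we have $\nabla\sqrt{f_\e}\in L^2(Q\times\R^d)$, whereas $\nabla\sqrt\varphi\notin L^2(Q\times\R^d)$ by Step 2. Hence $\D_\e(T)=\infty$.\hfill$\square$

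\section*{Appendix. Transition laws for rough coefficients}
\noindent\textbf{Lemma A.} \emph{Suppose $(A_1)$--$(A_2)$ and fix $\e$ and $t$. Let $k^n$ solve (\ref{fp}) with coefficients $(b_n,a_n,c_n)$. Then $k_t^n(x,\cdot)$ converges weakly to a probability measure, in measure with respect to $x\in Q$.}

\begin{proof}
We follow the energy method of \cite{DL,LL08}. Let $L_nw=b_n\cdot\nabla w+\frac{\e^2}2(\dv(a_n\nabla w)-c_n\cdot\nabla w)$, and let $e_\theta(x)=e^{i\theta\cdot x}$ for $\theta\in\R^d$. All functions below are products of $e_\theta$ with periodic functions, so energy estimates on $Q$ have no boundary terms. If $|w|\leq2$ and $\partial_sw+L_nw=F+\dv G$ on $(0,t)$, then multiplication by $\bar w$ and Gronwall's lemma give
\begin{equation}\label{en}
\|w(0)\|_2^2+\int_0^t\|\nabla w\|_2^2ds\leq C\big(\|w(t)\|_2^2+\|F\|_{L^1}+\|G\|_{L^2}^2\big),\tag{A.1}
\end{equation}
with $C$ independent of $n$ and $\theta$.

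Let $u_n$ solve $\partial_su_n+L_nu_n=0$ with $u_n(t)=e_\theta$. Then $|u_n|\leq1$, and $u_n(0,x)$ is the characteristic function of $k_t^n(x,\cdot)$ at $\theta$. By (\ref{en}), a subsequence converges weakly to a solution $u\in L^\infty\cap L^2_sH^1_x$ of the equation with coefficients $(b,a,c)$ and the same terminal value. Here $b\cdot\nabla u$ means $\dv(bu)-u\dv b$.

Let $u^\delta$ be the mollification of $u$ in space. The commutator lemma \cite[Lemma II.1]{DL} states that $b\cdot\nabla u^\delta-(b\cdot\nabla u)^\delta\to0$ in $L^1$. Also $a\nabla u^\delta-(a\nabla u)^\delta$ and $c\cdot\nabla u^\delta-(c\cdot\nabla u)^\delta$ tend to zero in $L^2$. So (\ref{en}) applies to $w=u_n-u^\delta$, and its right side tends to zero when $n\to\infty$ along the full sequence and then $\delta\to0$. Hence $u_n(0)$ is Cauchy in $L^2(Q)$. By Fourier inversion, so is $x\mapsto\int g(y)k_t^n(x,y)dy$ for every $g\in C_c^\infty(\R^d)$.

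Finally, (\ref{en}) with $w=u_n-e_\theta$ gives $\|u_n(0)-e_\theta\|_2^2\leq C|\theta|$ for $|\theta|\leq1$. By the truncation inequality for characteristic functions, the measures $k_t^n(x,y)dy\,dx$ on $Q\times\R^d$ are tight. Thus $k_t^n(x,\cdot)$ is Cauchy in measure for the bounded Lipschitz metric on probability measures, which is complete. The limit can be chosen jointly measurable in $(t,x)$.
\end{proof}

\end{document}
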